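\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in,letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{conj}[defi]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Generic Global Rigidity in $\ell_p$-Space for Odd $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugiyama and Tanigawa showed that global rigidity in the $\ell_p$-plane is a generic property for even $p\ge4$, and asked for a characterisation when $p$ is odd. In that case the measurement map is only piecewise polynomial, and equivalent frameworks may lie in different pieces.
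We answer their question in the plane. For every integer $p\ge3$, a generic framework in $\ell_p^2$ is globally rigid if and only if its graph is $2$-connected and redundantly $2$-tree-connected.

The proof eliminates a vertex by a Legendre transform and compares the $p-1$ branches of this transform. This step works in every dimension. It shows that a generic framework in $\ell_p^d$ is globally rigid if it stays infinitesimally rigid when any one vertex is removed, and it characterises globally rigid body-bar frameworks for all $d$. We do not obtain a characterisation for arbitrary graphs when $d\ge3$.
\end{abstract}
\medskip\noindent{\bf Keywords:} graph rigidity, generic global rigidity, $\ell_p$-spaces, identifiability, Legendre transform

\section{Introduction}
A framework is globally rigid if its edge lengths determine it up to an isometry. In Euclidean space, whether a generic framework is globally rigid depends only on its graph. This follows from the work of Connelly~\cite{Con} and Jackson and Jord\'an~\cite{JJ} in the plane, and was proved by Gortler, Healy and Thurston~\cite{GHT} in general.
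Sugiyama and Tanigawa~\cite{ST} obtained the same conclusion in the $\ell_p$-plane for even $p\ge4$. They left open the case of odd $p$, for which both the necessary conditions and the passage from identifiability to global rigidity were missing.

In this paper we solve the odd case in the plane. Two new difficulties arise. First, the hyperplanes on which an edge has a zero coordinate cut the configuration space into chambers, and the measurement map is a different polynomial on each chamber. A single good framework therefore certifies only its own chamber, and the usual method of checking base graphs and graph operations at convenient positions does not prove a generic property. Second, an equivalent framework may lie in another chamber. One then has to compare two different parametrisations of a variety, which is not covered by the identifiability of a secant variety.

We deal with both difficulties by attaching an arbitrary weight to each coordinate of each edge, and by allowing the competing framework to use different weights. To remove a vertex, we replace its edges by the critical values of linear combinations of their $p$-th powered lengths. For $p\ge3$ these critical values have $p-1\ge2$ branches in each coordinate, and the branches in different coordinates can be chosen independently. This forces every equivalent framework to be congruent on the star of the vertex. The resulting induction needs no recursive construction of the graph class, and it also gives a different proof of the combinatorial characterisation for even $p$.

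We next recall earlier work. Kitson and Power~\cite{KP} characterised rigid graphs in the $\ell_p$-plane, and their conjecture for higher dimensions was studied in~\cite{DKN}. Dewar and Nixon~\cite{DN} and Dewar, Hewetson and Nixon~\cite{DHN} determined which graphs have an open set of globally rigid placements in an analytic normed plane. The $\ell_p$-norm is not analytic for odd $p$, so their theorem does not apply here. For polyhedral norms the behaviour depends on the placement; see Dewar~\cite{Dew}.
The plan of removing a vertex whose deletion leaves a rigid graph comes from the Euclidean work of Jackson, Jord\'an and Szabadka~\cite{JJS} and Tanigawa~\cite{Tan}. Our necessity proof follows Hendrickson~\cite{Hen}. Lemma~\ref{lem:unique} is a local form of the classical focal analysis of Gauss fibres; see~\cite{CC,FP}.

The scope of the results should be stated plainly. The characterisation for arbitrary graphs is proved only for $d=2$. For $d\ge3$ we give necessary conditions, sufficient conditions, and an exact answer for body-bar graphs. We do not settle the higher-dimensional conjectures of~\cite{KP} and~\cite{ST}.

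Section~\ref{sec:main} states the results and proves the necessary conditions. Section~\ref{sec:iden} develops identifiability for weighted measurement maps. Section~\ref{sec:suff} treats vertex elimination in all dimensions, and Section~\ref{sec:plane} proves the characterisation in the plane.

\medskip
Throughout, $p\ge3$ and $d\ge2$ are integers and $m=p-1$. Graphs are simple, while multigraphs may have parallel edges but no loops. We write $G=(V,E)$ and $n=|V|$, and we orient the edges arbitrarily. For a function $u$ on $V$ and an edge $e=ab$, put $\delta_eu=u_a-u_b$. A configuration is a tuple $x=(x^1,\dots,x^d)$ of functions on $V$. Configurations and their velocities are taken modulo translations, so they form a space of dimension $d(n-1)$. A \emph{general} point is one outside a suitable proper algebraic subset.

\section{Rigidity in $\ell_p$-space and main theorems}\label{sec:main}
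\subsection{Local and global rigidity}
A \emph{framework} is a pair $(G,x)$ with $x$ a real configuration. It is \emph{generic} if the coordinates of its vertices are algebraically independent over $\Q$. The measurement map is
\[
g(x)=\Big(\sum_{k=1}^d|\delta_ex^k|^p\Big)_{e\in E}.
\]
The linear isometries of $\ell_p^d$ are the signed permutations of the coordinates. Thus $(G,x)$ is \emph{globally rigid} if every $y$ with $g(y)=g(x)$ is obtained from $x$ by a signed permutation. It is \emph{infinitesimally rigid} if $\rank dg(x)=d(n-1)$.

A multigraph is \emph{$d$-tree-connected} if it has $d$ edge-disjoint spanning trees. It is \emph{redundantly} $d$-tree-connected if it remains so after the deletion of any one edge.

A \emph{stress} of $(G,x)$ is a vector $\omega\in\R^E$ annihilating the image of $dg(x)$. Following~\cite{ST}, we let $L_k(\omega)$ be the Laplacian of $G$ with edge weights $\omega_e|\delta_ex^k|^{p-2}$. Its kernel contains $x^k$ and the constants.

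\subsection{Main rigidity theorems}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\ge3$ be an integer and let $(G,x)$ be a generic two-dimensional framework with $n\ge3$ vertices. Then $(G,x)$ is globally rigid in $\ell_p^2$ if and only if $G$ is $2$-connected and redundantly $2$-tree-connected.
\end{theorem}

In particular, global rigidity in the $\ell_p$-plane is a generic property for odd $p$. The remaining results hold in every dimension, for every integer $p\ge3$.

\begin{theorem}\label{thm:nec}
If a generic framework $(G,x)$ with $n\ge3$ vertices is globally rigid in $\ell_p^d$, then $G$ is $2$-connected and redundantly $d$-tree-connected.
\end{theorem}

The next statement extends the Connelly-type condition of~\cite{ST} to odd $p$.

\begin{theorem}\label{thm:stress}
Let $G$ be $2$-connected with $n\ge3$, and let $(G,x)$ be generic and infinitesimally rigid in $\ell_p^d$. If for each $k$ there is a stress $\omega$ with $\rank L_k(\omega)=n-2$, then $(G,x)$ is globally rigid.
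\end{theorem}

\begin{theorem}\label{thm:vertex}
Let $(G,x)$ be a generic framework in $\ell_p^d$ with $n\ge3$. If $(G-v,x)$ is infinitesimally rigid for every vertex $v$, then $(G,x)$ is globally rigid.
\end{theorem}

A \emph{body-bar graph} consists of disjoint complete graphs, the \emph{bodies}, joined by pairwise disjoint edges, the \emph{bars}. We require every body to have at least $d^2+d+2$ vertices. Contracting the bodies gives the \emph{underlying multigraph}. The Euclidean counterpart of the next result is due to Connelly, Jord\'an and Whiteley~\cite{CJW}.

\begin{corollary}\label{cor:body}
A generic framework of a body-bar graph is globally rigid in $\ell_p^d$ if and only if the underlying multigraph is redundantly $d$-tree-connected.
\end{corollary}

\begin{corollary}\label{cor:large}
Let $p>4^{2d-1}$ and $n\ge3$. If $G-v$ is $d$-tree-connected for every vertex $v$, then every generic framework of $G$ is globally rigid in $\ell_p^d$. In particular, this holds when $G$ is $(2d+1)$-connected.
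\end{corollary}

We have made no attempt to optimise the bound on $p$.

\subsection{Proof of the necessary conditions}
\begin{proof}[Proof of Theorem~\ref{thm:nec}]
If $G$ is disconnected, translate one component. If $w$ is a cut vertex, reflect one side through the point $x_w$. Either operation gives an equivalent framework that is not congruent to $(G,x)$. So $G$ is $2$-connected.

Put $D=d(n-1)$. By Laplace expansion along the $d$ coordinate blocks, a set of independent rows of $dg$, at any configuration, is a union of $d$ forests. The rank of $dg$ is locally constant at the generic point $x$. If it were less than $D$, the fibre through $x$ would be infinite. Hence it equals $D$, and $G$ is $d$-tree-connected.

Suppose that $G-e$ is not $d$-tree-connected. Its rows then have rank at most $D-1$ everywhere, and exactly $D-1$ at $x$. Choose $D-1$ edges $F\subseteq E-e$ whose rows are independent at $x$, and let $g_F$ be their measurement map. Since $D-1>d(n-2)$, the graph $(V,F)$ is connected, so $g_F$ has compact fibres.

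The map $g_F$ is $C^2$ and semialgebraic over $\Q$. By Sard's theorem its critical values lie in a hypersurface defined over $\Q$. The coordinates of $g_F(x)$ are algebraically independent, so $g_F(x)$ is a regular value and its fibre $M$ is a compact $1$-manifold. On $M$ every row of $G-e$ is spanned by the rows of $F$. Therefore all edge lengths of $G-e$ are locally constant on $M$.

A configuration fixed by a non-trivial signed permutation has $y^k=0$ for some $k$, or $y^k=\pm y^l$ for some $k\ne l$. At such a point $\rank dg\le(d-1)(n-1)<D-1$. Hence the signed permutations act freely on $M$, and the component of $x$ in the quotient is a circle. The length of $e$ is a function on this circle with non-zero derivative at $x$. It therefore takes the same value at some other point of the circle. This point is an equivalent non-congruent framework, a contradiction.
\end{proof}

\section{Identifiability and global rigidity}\label{sec:iden}
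From now on configurations are complex unless stated otherwise.

\subsection{Weighted measurement maps}
A \emph{weighting} of a multigraph $G$ is an array $c\in\C^{E\times d}$. It defines polynomial maps
\[
f_{c,k}(u)=\big(c_{e,k}(\delta_eu)^p\big)_{e\in E},\qquad f_c(x)=\sum_{k=1}^df_{c,k}(x^k).
\]
We call $(G,c)$ \emph{rigid} if $df_c$ is injective at a general point. Subgraphs inherit the weighting.

For a real configuration $x$, put $\sigma(x)_{e,k}=\sgn(\delta_ex^k)^p$, with the convention $\sgn0=1$. Then $g(x)=f_{\sigma(x)}(x)$. If $x$ is generic, then $g=f_{\sigma(x)}$ near $x$, and $(G,x)$ is infinitesimally rigid exactly when $(G,\sigma(x))$ is rigid.

\begin{defi}
A \emph{companion} of $(G,c)$ is a holomorphic map $x\mapsto y(x)$ from a connected open set of configurations to configurations, such that $f_{c'}\circ y=f_c$ for some weighting $c'$. It is \emph{trivial} on an edge set $F$ if there are a permutation $\pi$ and non-zero constants $\theta_1,\dots,\theta_d$ with
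\[
\delta_ey^{\pi(k)}=\theta_k\,\delta_ex^k\qquad(e\in F,\ 1\le k\le d).
\]
\end{defi}

The pair $(\pi,\theta)$ is determined by any one edge of $F$. By the identity theorem, we may shrink the domain of a companion whenever we wish to prove that it is trivial. We also use the following principle. If at each point of a connected open set one of finitely many systems of holomorphic equations holds, then one of these systems holds identically.

\begin{lemma}\label{lem:basic}
Let $(G,c)$ be rigid and let $y$ be a companion. After shrinking the domain, the following hold.
\begin{itemize}
\item[(i)] The map $y$ is a biholomorphism onto an open set.
\item[(ii)] If $H$ is a rigid subgraph, then $y|_{V(H)}$ depends only on $x|_{V(H)}$ and is a companion of $H$.
\item[(iii)] Suppose that $G$ is $2$-connected, that $c$ has no zero entry, and that $f_{c,k}(x^k)=f_{c',\pi(k)}(y^{\pi(k)})$ for all $k$. Then $y$ is trivial on $E$.
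\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because $df_c=df_{c'}\circ dy$ is injective at a general point. The same identity for $H$ shows that the measurement map of $(H,c')$ has rank $d(|V(H)|-1)$ at $y|_{V(H)}$. It is therefore locally injective, which gives (ii).

In (iii), the $p$-th power of $\delta_ey^{\pi(k)}/\delta_ex^k$ is a non-zero constant. Hence $\delta_ey^{\pi(k)}=\theta_{e,k}\delta_ex^k$ for constants $\theta_{e,k}\ne0$. The forms $\delta_e$ along a cycle satisfy only one linear relation, so $\theta_{e,k}$ is constant along each cycle. Any two edges of $G$ lie on a common cycle.
\end{proof}

The next lemma handles all pairs of chambers at once.

\begin{lemma}\label{lem:real}
Let $(G,x)$ be a generic real framework and put $c=\sigma(x)$. If $(G,c)$ is rigid and all its companions are trivial on $E$, then $(G,x)$ is globally rigid.
\end{lemma}
\begin{proof}
Let $y_0$ be a real configuration with $g(y_0)=g(x)=:w$, and put $c'=\sigma(y_0)$. Let $S$ and $S'$ be the Zariski closures of the images of $f_c$ and $f_{c'}$. Both are irreducible and defined over $\Q$, and
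\[
\dim S'\le d(n-1)=\dim S.
\]
The point $w$ is generic on $S$ and lies on $S'$, so $S=S'$. Since $\Q(w)$ has transcendence degree $d(n-1)$, the configuration $y_0$ is generic modulo translations.

Thus $w$ is a smooth point of $S$, and $f_c$ and $f_{c'}$ are local biholomorphisms onto $S$ at $x$ and $y_0$. The map $y=f_{c'}^{-1}\circ f_c$ is a companion with $y(x)=y_0$, and so it is trivial. Substituting into $f_{c'}\circ y=f_c$ gives $c'_{e,\pi(k)}\theta_k^p=c_{e,k}$, whence $|\theta_k|=1$. As $x$ and $y_0$ are real, $\theta_k=\pm1$. Since $G$ is connected, $y_0$ is congruent to $x$.
\end{proof}

\subsection{Uniqueness of summands}
Let $r\ge2$. For $k=1,\dots,d$, let $\Phi_k$ be a holomorphic map to $\C^M$, defined near a non-zero point $x^k\in\C^r$ and homogeneous of degree $p$. We call
\[
\Phi(x)=\sum_k\Phi_k(x^k)
\]
a \emph{separable map}. It is \emph{non-degenerate} at $x$ if $d\Phi(x)$ is injective and, for each $k$, some covector $\lambda$ annihilating the image of $d\Phi(x)$ makes the Hessian of $\lambda\cdot\Phi_k$ at $x^k$ have rank $r-1$. By Euler's identity the kernel of this Hessian is then spanned by $x^k$.

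\begin{lemma}\label{lem:unique}
Let $\Phi$ and $\Phi'$ be separable maps with the same $r$, $d$ and $M$. Suppose that $\Phi=\Phi'\circ y$ near $x$ for a holomorphic map $y$, and that $\Phi$ is non-degenerate at $x$. Then there is a permutation $\pi$ such that $\Phi_k(x^k)=\Phi'_{\pi(k)}(y^{\pi(k)}(x))$ for all $k$.
\end{lemma}
\begin{proof}
The map $y$ is a local biholomorphism, so $\Phi$ and $\Phi'$ parametrise the same smooth germ $\Sigma$. Its tangent space at $\Phi(x)$ is
\[
T=\bigoplus_kT_k=\bigoplus_lT'_l,
\]
where $T_k$ and $T'_l$ are the images of $d\Phi_k$ and $d\Phi'_l$. Put $w_k=\Phi_k(x^k)$ and $w'_l=\Phi'_l(y^l(x))$. By Euler's identity these are non-zero vectors of $T_k$ and $T'_l$.

The second fundamental form of $\Sigma$, with values in $\C^M/T$, can be written as $\sum_kQ_k$ and as $\sum_lQ'_l$. Here $Q_k$ is induced by the Hessian of $\Phi_k$ and the projection $T\to T_k$, and $Q'_l$ is defined similarly. By non-degeneracy, the null space of the form is $\Pi=\langle w_1,\dots,w_d\rangle$. It contains the $d$ independent vectors $w'_l$, which therefore form another basis of $\Pi$. It follows that $Q'_l$ has a one-dimensional null space in $T'_l$. Since $r\ge2$, none of the forms $Q_k$ and $Q'_l$ is zero.

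For $a$ near $(1,\dots,1)$, the point $\sum_ka_kw_k$ is the image under $\Phi$ of $(a_k^{1/p}x^k)_k$. The tangent space there is still $T$. Rescaling $x^k$ in this way multiplies the first derivative of $\Phi_k$ by $a_k^{(p-1)/p}$ and the second by $a_k^{(p-2)/p}$. So the second fundamental form at this point is $\sum_ka_k^{-1}Q_k$.

Write the same point as $\sum_lb_l(a)w'_l$, where $b$ is a linear isomorphism fixing $(1,\dots,1)$. The same computation for $\Phi'$ gives an identity of rational functions
\[
\sum_k\frac{Q_k}{a_k}=\sum_l\frac{Q'_l}{b_l(a)}.
\]
Comparing poles, each $b_l$ is a multiple of some $a_k$. The multiple is $1$, as we see at $a=(1,\dots,1)$. Hence $w'_{\pi(k)}=w_k$ for some permutation $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stress}]
Put $c=\sigma(x)$. The Hessian of $\omega\cdot f_{c,k}$ at $x^k$ is $pm\,L_k(\omega)$. So $f_c$ is non-degenerate at $x$, with $r=n-1$, and hence at a general point. Lemmas~\ref{lem:unique} and~\ref{lem:basic} show that every companion is trivial. Now apply Lemma~\ref{lem:real}.
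\end{proof}

\section{Sufficient condition in terms of local rigidity}\label{sec:suff}
\subsection{The Legendre transform of a star}
Let $e_0,\dots,e_d$ be edges joining a vertex $v$ to $a_0,\dots,a_d$, and put $N=\{a_0,\dots,a_d\}$. Reversing an edge changes at most the sign of its weights, so we may assume that $\delta_{e_i}u=u_v-u_{a_i}$. Write $c_{i,k}$ for the weights of $e_i$. We call these edges a \emph{good star} if all $c_{i,k}$ are non-zero and, after relabelling, one of the following holds:
\begin{itemize}
\item[(a)] $a_0,\dots,a_d$ are distinct;
\item[(b)] $d=2$, $a_0=a_1\ne a_2$, and the weight vectors of $e_0$ and $e_1$ are linearly independent.
\end{itemize}
For $\omega\in\C^{d+1}$ and $u\in\C^N$, define
\[
q_k(t;\omega,u)=\sum_{i=0}^d\omega_ic_{i,k}(t-u_{a_i})^p.
\]
Near a non-degenerate critical point in $t$, the critical value is a holomorphic function $\psi_k(\omega,u)$. It is invariant under translations of $u$ and homogeneous of degree $p$ in $u$. Its first derivatives in $\omega$ and $u$ are those of $q_k$, evaluated at the critical point.

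Fix $x|_N$ and write $z=(z_1,\dots,z_d)$ for the position of $v$. Put
\[
\tau_k(t)=\big(c_{i,k}(t-x^k_{a_i})^m\big)_{0\le i\le d},\qquad
I=\{(\omega,z):\omega\cdot\tau_k(z_k)=0\text{ for all }k\}.
\]
Let $I^\circ\subseteq I$ be the set where each $z_k$ is a simple root of $\omega\cdot\tau_k$. A point of $I^\circ$ selects a branch of each $\psi_k$. Let $H_k$ be the Hessian of this branch in $u$ at $x^k|_N$. It is a regular function on $I^\circ$ with values in the space $\mathcal S$ of symmetric $N\times N$ matrices with zero row sums. Euler's identity gives
\begin{equation}\label{eq:euler}
m\nabla_u\psi_k=H_k\,x^k|_N.
\end{equation}

The following lemma is the key step of the paper.

\begin{lemma}\label{lem:span}
For a good star and general $x|_N$, the following hold.
\begin{itemize}
\item[(i)] The vectors $\tau_1(z_1),\dots,\tau_d(z_d)$ are independent for general $z$. The variety $I$ is irreducible, and $I^\circ$ is dense in it.
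\item[(ii)] On any non-empty open subset of $I^\circ$, the tuples $(H_1,\dots,H_d)$ span $\mathcal S^d$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $j\ge1$, let $\Delta_j$ be the set of $z$ at which the vectors $\tau_k(z_k)$ have rank at most $d-j$. We claim that $\Delta_j$ has codimension greater than $j$.

In case (a), the map sending $(x|_N,z)$ to the matrix of these vectors is a surjective linear map followed by a finite surjective map. Taking preimages under it preserves codimension. The $(d+1)\times d$ matrices of rank at most $d-j$ have codimension $j(j+1)$, and the claim follows for general $x|_N$. In case (b), $\Delta_1$ is the single point $x_{a_0}$ and $\Delta_2$ is empty.

Thus $I$ is a line bundle over the complement of $\Delta_1$, and the part of $I$ over $\Delta_1$ has dimension at most $d$. Every component of $I$ has dimension at least $d+1$, because $I$ is cut out by $d$ equations in $\C^{2d+1}$. So $I$ is irreducible.

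Choose $i,j$ with $a:=a_i\ne a_j=:b$, and let $\omega$ be general among the vectors supported on $\{i,j\}$. Put $A=\omega_ic_{i,k}$ and $B=\omega_jc_{j,k}$. The critical points of $q_k$ are given by
\[
t-u_a=\rho\,(t-u_b),\qquad \rho^m=-B/A.
\]
There are $m$ of them, all non-degenerate. Hence $I^\circ$ is non-empty, and so it is dense.

(ii) Suppose that $\sum_k\Lambda_k(H_k)=0$ on a non-empty open subset of $I^\circ$, for linear forms $\Lambda_k$ on $\mathcal S$. By (i) this holds on all of $I^\circ$.

Take $\omega$ supported on $\{i,j\}$ as above, and fix $k$. We may replace $z_k$ by any other root of $\omega\cdot\tau_k$, keep the remaining $z_l$ fixed, and stay in $I^\circ$. Therefore $\Lambda_k(H_k)$ does not depend on the choice of the root. A direct computation gives
\[
\psi_k(\omega,u)=\frac{B}{(1-\rho)^m}\,(u_a-u_b)^p.
\]
So $H_k$ is $(1-\rho)^{-m}$ times a fixed non-zero multiple of the Laplacian $L_{ab}$ of the single edge $ab$.

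Since $m\ge2$, there is an $m$-th root of unity $\zeta\ne1$. For general $\rho$ we have $(1-\rho)^m\ne(1-\zeta\rho)^m$. It follows that $\Lambda_k(L_{ab})=0$. The matrices $L_{ab}$ span $\mathcal S$, so $\Lambda_k=0$.
\end{proof}

For $p=2$ there is only one branch, and part (ii) fails because of rotations.

\begin{lemma}\label{lem:extension}
Suppose that the edges at $v$ form a good star. At a general point, restriction to $V-v$ embeds $\ker df_c$ into the corresponding kernel for $G-v$. If the latter contains a vector that is not constant on $N$, then the image has codimension one.
\end{lemma}
\begin{proof}
A kernel vector $\xi$ for $G-v$ extends to $v$ if and only if the equations
\[
\sum_k\tau_k(z_k)_i\,(\xi^k_v-\xi^k_{a_i})=0\qquad(0\le i\le d)
\]
have a solution. By Lemma~\ref{lem:span}(i) a solution is unique. It exists exactly when $\sum_k\nabla_u\psi_k\cdot\xi^k|_N=0$ at $(\omega,z)\in I^\circ$.

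Suppose that $\xi^k_a\ne\xi^k_b$ for some $a,b\in N$. Then $(x^k)^\top L_{ab}\,\xi^k\ne0$. By \eqref{eq:euler} and Lemma~\ref{lem:span}(ii), the condition fails for general $z$.
\end{proof}

We will also use a simpler fact. Adding a vertex with non-zero weights and at least $d$ distinct neighbours preserves rigidity, since the entries of the new $d\times d$ block are algebraically independent.

\subsection{Companions on a star}
\begin{lemma}\label{lem:star}
Suppose that $(G-v,c)$ is rigid and that $e_0,\dots,e_d$ is a good star at $v$. Let $y$ be a companion of $(G,c)$ with weighting $c'$. After shrinking the domain, there are branches $\psi_k$ for $c$ and $\psi'_l$ for $c'$ such that
\begin{equation}\label{eq:legendre}
\sum_k\psi_k(\omega,x^k|_N)=\sum_l\psi'_l(\omega,y^l|_N)
\end{equation}
for all $(\omega,x|_{V-v})$ in a connected open set. Moreover, the following hold.
\begin{itemize}
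\item[(i)] If $\psi_k(\omega,x^k|_N)=\psi'_{\pi(k)}(\omega,y^{\pi(k)}|_N)$ identically for some $\pi$ and all $k$, then $y$ is trivial on the star.
\item[(ii)] If $|N|\ge3$, then the hypothesis of (i) holds.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:span}(i), $(G,c)$ is rigid. Normalise $x_{a_0}=y_{a_0}=0$. By Lemma~\ref{lem:basic}, $y|_{V-v}$ depends only on $x|_{V-v}$. When $x|_{V-v}$ is fixed, $z\mapsto y_v$ is a local biholomorphism. The equations of the star give
\[
\sum_kq_k(z_k;\omega,x^k|_N)=\sum_lq'_l(y_v^l;\omega,y^l|_N),
\]
where $q'_l$ is defined using $c'$.

Choose a general point of the domain, and choose $\omega$ with $(\omega,z)\in I^\circ$. Then $z$ is a non-degenerate critical point of the left side. Hence $y_v$ is a non-degenerate critical point of the right side. The Hessian of the right side is diagonal, so each $y_v^l$ is a non-degenerate critical point of $q'_l$. This defines the branches $\psi'_l$. The critical points continue to correspond for nearby $(\omega,x|_{V-v})$, and equality of the critical values is \eqref{eq:legendre}. As $\omega$ varies, the critical point $z$ fills an open set.

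(i) Differentiating in $\omega_i$ gives
\[
c_{i,k}(\delta_{e_i}x^k)^p=c'_{i,\pi(k)}(\delta_{e_i}y^{\pi(k)})^p
\]
on an open set of configurations. Hence $\delta_{e_i}y^{\pi(k)}=\theta_{i,k}\delta_{e_i}x^k$ for constants $\theta_{i,k}\ne0$. The difference $\delta_{e_i}y^{\pi(k)}-\delta_{e_j}y^{\pi(k)}$ does not depend on $z_k$. Therefore $\theta_{i,k}=\theta_{j,k}$.

(ii) Fix a general $x|_{V-v}$ and any $\omega^{(0)}$ in the open set above. By Lemma~\ref{lem:span}(ii) we can choose further vectors $\omega^{(1)},\dots,\omega^{(M)}$ in this set whose Hessian tuples span $\mathcal S^d$. Put
\[
\Phi_k(u)=\big(\psi_k(\omega^{(j)},u)\big)_{0\le j\le M},\qquad
\Phi'_l(u)=\big(\psi'_l(\omega^{(j)},u)\big)_{0\le j\le M}.
\]
These define separable maps with $r=|N|-1\ge2$. Keep the vertices outside $N$ fixed. Then $y|_N$ is a holomorphic function of $x|_N$, and \eqref{eq:legendre} says that $\Phi=\Phi'\circ y$.

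By a suitable choice of $\lambda$, the Hessians of $\lambda\cdot\Phi_1,\dots,\lambda\cdot\Phi_d$ can be made any prescribed tuple in $\mathcal S^d$. By \eqref{eq:euler}, their gradients can then be made any prescribed tuple of covectors. Hence $d\Phi$ is injective. Now choose the $k$-th Hessian, for each $k$, to have kernel spanned by $x^k|_N$ and the constants. Then all the gradients vanish, which shows that $\Phi$ is non-degenerate.

Lemma~\ref{lem:unique} gives a permutation for which the required equalities hold at $(\omega^{(0)},x|_{V-v})$. There are only finitely many permutations, so one of them works identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Put $c=\sigma(x)$. The graph $G$ is connected. Every vertex has degree at least $d+1$, because it has degree at least $d$ after one of its neighbours is deleted. In particular $(G,c)$ is rigid.

Let $y$ be a companion. Any two edges with a common end $v$ lie in a good star of type (a) at $v$, for which $|N|=d+1\ge3$. By Lemma~\ref{lem:star}, $y$ is trivial on this star. The pair $(\pi,\theta)$ is determined by any one edge and $G$ is connected, so $y$ is trivial on $E$. Now apply Lemma~\ref{lem:real}.
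\end{proof}

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:body}]
Necessity follows from Theorem~\ref{thm:nec}, since contraction preserves $d$-tree-connectivity.

For sufficiency, we first show that $K_{d+1,d^2}$ is rigid for every weighting without zero entries. Start with $d+1$ isolated vertices, whose kernel has dimension $d^2$, and add the other vertices one at a time. By Lemma~\ref{lem:extension}, each new vertex lowers the dimension of the kernel by one. It follows that every complete graph on at least $d^2+d+1$ vertices is rigid.

Now delete a vertex from the body-bar graph. Every body stays rigid, so every kernel vector is constant on each body. At most one bar is lost, so the remaining bars contain $d$ edge-disjoint spanning trees $T_1,\dots,T_d$ of the underlying multigraph. The bars are disjoint, and hence their entries $c_{e,k}(\delta_ex^k)^m$ are algebraically independent. Specialising the vector of entries of each $e\in T_k$ to the $k$-th unit vector shows that the kernel is zero. Theorem~\ref{thm:vertex} applies.
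\end{proof}

For Corollary~\ref{cor:large} we use a standard Wronskian argument; compare~\cite{NS}.

\begin{lemma}\label{lem:wronskian}
Let $b_1,\dots,b_s$ be distinct elements of a field of characteristic zero, and let $m\ge4^s$. Then the $2^s$ polynomials $\prod_{i\in J}(t-b_i)^m$, for $J\subseteq\{1,\dots,s\}$, are linearly independent.
\end{lemma}
\begin{proof}
Take a minimal linear relation and divide it by the common factor. It then involves powers $h_0^m,\dots,h_r^m$ of polynomials with no common zero, not all constant, with $r<2^s$. Let $D\ge1$ be the largest degree of an $h_i$, and let $\Sigma$ be the sum of the degrees.

Any $r$ of these powers have the same non-zero Wronskian $W$, up to a scalar. At each point we may omit a power that does not vanish there, so $\deg W\ge(m-r+1)\Sigma$. Omitting a power of largest degree gives $\deg W\le m(\Sigma-D)$. Thus $mD\le(r-1)\Sigma\le(r^2-1)D$, which contradicts $m\ge4^s$.
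\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
By Theorem~\ref{thm:vertex}, it suffices to show that a union of $d$ edge-disjoint spanning trees is rigid for every weighting without zero entries. For the induction we also allow \emph{free} edges. The row of a free edge has independent indeterminates in place of the entries $c_{e,k}(\delta_ex^k)^m$. We require the edges that are not free to form a simple graph.

We use the following constructive characterisation; see~\cite{Tay,FS}. A union of $d$ edge-disjoint spanning trees on at least two vertices has a vertex $v$ of degree $d+j$ with $0\le j<d$, and $j$ disjoint pairs of edges at $v$, with this property: deleting $v$ and joining the far ends of each pair gives a union of $d$ edge-disjoint spanning trees. Declare the new edges free. By induction, the smaller multigraph is rigid.

Suppose first that all edges at $v$ are free. Give both edges of each pair the entries of the corresponding new edge. A kernel vector then restricts to a kernel vector of the smaller multigraph, so it is constant away from $v$. The $d$ distinct vectors of entries at $v$ are independent, so it is constant everywhere. Hence the determinant is a non-zero polynomial in the entries at $v$, and it has degree at most one in each of them.

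Now substitute the true entries of the non-free edges at $v$, one coordinate at a time. By Lemma~\ref{lem:wronskian} with $s\le2d-1$, the determinant stays non-zero. This completes the induction.

Finally, if $G$ is $(2d+1)$-connected, then $G-v$ is $2d$-edge-connected. It is therefore $d$-tree-connected by the theorem of Tutte and Nash-Williams~\cite{NW,Tut}.
\end{proof}

\section{Characterisation in the plane}\label{sec:plane}
In this section $d=2$. A weighting of a multigraph is \emph{proper} if it has no zero entry and any two parallel edges have linearly independent weight vectors. Every sign weighting $\sigma(x)$ of a graph is proper.

\begin{lemma}\label{lem:planerigid}
A $2$-tree-connected multigraph with a proper weighting is rigid.
\end{lemma}
\begin{proof}
We may assume that $G$ is the union of two edge-disjoint spanning trees, and we use induction on $n$. The case $n=1$ is trivial. Otherwise $G$ has a vertex $v$ of degree two or three.

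If $v$ has degree two, then $G-v$ is rigid by induction. The $2\times2$ block at $v$ is non-singular at a general point, whether the two edges are parallel or not. So $G$ is rigid.

If $v$ has degree three, then one tree joins $v$ to two distinct vertices $a$ and $b$, and $v$ is a leaf of the other tree. Thus $G-v+ab$ is a union of two edge-disjoint spanning trees. Give the new edge weights that keep the weighting proper. By induction, the kernel for $G-v$ is spanned by one vector, which takes different values at $a$ and $b$. The edges at $v$ form a good star, and Lemma~\ref{lem:extension} applies.
\end{proof}

By a \emph{circuit} we mean a circuit of the union of two copies of the graphic matroid. A circuit $C$ has $2|V(C)|-1$ edges, and $C-e$ is a union of two edge-disjoint spanning trees for every edge $e$. Hence $C$ has minimum degree three. A count of edges on the two sides of a cut vertex shows that $C$ is $2$-connected when $|V(C)|\ge3$. The next lemma is known for simple graphs; see~\cite{DHN}.

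\begin{lemma}\label{lem:connected}
In a $2$-connected, redundantly $2$-tree-connected multigraph, any two edges lie in a common circuit.
\end{lemma}
\begin{proof}
Let $E_1,\dots,E_q$ be the components of the matroid, and let $V_i$ be the vertex set of $E_i$. Every edge lies in a circuit, and a union of two $2$-tree-connected multigraphs with a common vertex is $2$-tree-connected. Hence $E_i$ has rank $2(|V_i|-1)$. Adding these ranks gives $\sum_i(|V_i|-1)=n-1$.

The incidence graph between $V$ and $\{E_1,\dots,E_q\}$ is therefore connected, with $n+q$ vertices and $n+q-1$ edges. So it is a tree. If $q\ge2$, a vertex lying in two of the sets $V_i$ is a cut vertex of the multigraph. Hence $q=1$.
\end{proof}

We can now prove a statement stronger than the sufficiency in Theorem~\ref{thm:main}. The extra strength is what makes the induction work.

\begin{theorem}\label{thm:companion}
Let $G$ be a $2$-connected, redundantly $2$-tree-connected multigraph with $n\ge3$ vertices, and let $c$ be a proper weighting. Then every companion of $(G,c)$ is trivial on $E$.
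\end{theorem}
\begin{proof}
We use induction on $n$. Let $y$ be a companion with weighting $c'$.

By Lemma~\ref{lem:connected}, any two non-parallel edges lie in a circuit, which has at least three vertices. By Lemmas~\ref{lem:planerigid} and~\ref{lem:basic}, $y$ restricts to a companion of this circuit. The pair $(\pi,\theta)$ is determined by any one edge, so we may assume that $G$ is a circuit.

\medskip\noindent{\bf The case $n=3$.}
The three pairs of vertices have multiplicities $2$, $2$ and $1$. Let $e$ be the single edge. Since $G-e$ is rigid, the covector $\omega$ annihilating the image of $df_c$ at a general point has $\omega_e\ne0$. The Hessian of $\omega\cdot f_{c,k}$ then has a non-zero entry in the position of $e$, so it has rank one. Thus $f_c$ is non-degenerate with $r=2$. Lemmas~\ref{lem:unique} and~\ref{lem:basic}(iii) show that $y$ is trivial.

\medskip\noindent{\bf The case $n\ge4$.}
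As $|E|=2n-1$, there is a vertex $v$ of degree three. The multigraph $H=G-v$ is a union of two edge-disjoint spanning trees, so it is rigid. The three edges at $v$ are not all parallel, since $G$ is a circuit with more than two vertices. They therefore form a good star, and Lemma~\ref{lem:star} applies. Let $N$ be the set of neighbours of $v$.

We claim that, for all distinct $a,b\in N$ and each $k$, there are constants $C_{k1}$ and $C_{k2}$ such that
\begin{equation}\label{eq:pair}
(x^k_a-x^k_b)^p=C_{k1}(y^1_a-y^1_b)^p+C_{k2}(y^2_a-y^2_b)^p.
\end{equation}
If $|N|=3$, then $y$ is trivial on the star by Lemma~\ref{lem:star}, and \eqref{eq:pair} follows. If $N=\{a,b\}$, homogeneity gives
\[
\psi_k(\omega,u)=\gamma_k(\omega)(u_a-u_b)^p,\qquad
\psi'_l(\omega,u)=\gamma'_l(\omega)(u_a-u_b)^p.
\]
By Lemma~\ref{lem:span}(ii), the functions $\gamma_1$ and $\gamma_2$ are linearly independent. Evaluating \eqref{eq:legendre} at two suitable values of $\omega$ and solving the resulting linear system gives \eqref{eq:pair}.

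Let $H^+$ be obtained from $H$ by adding two new edges between each pair of vertices of $N$. Extend $c$ to a proper weighting of $H^+$. By \eqref{eq:pair}, we can extend $c'$ so that $y|_{V-v}$ is a companion of $H^+$.

We check that the induction hypothesis applies to $H^+$. A cut vertex of $H^+$ would be a cut vertex of $G$, so $H^+$ is $2$-connected. Deleting a new edge leaves the $2$-tree-connected subgraph $H$. If $f\in E(H)$, take two edge-disjoint spanning trees of $G-f$. In the $i$-th tree, replace $v$ by a path through its neighbours in that tree, using the $i$-th copies of the new edges. This gives two edge-disjoint spanning trees of $H^+-f$.

Hence $y$ is trivial on $E(H^+)$, with some pair $(\pi,\theta)$. If $N=\{a,b\}$, then \eqref{eq:legendre} now reads
\[
\sum_k\big(\gamma_k(\omega)-\theta_k^p\,\gamma'_{\pi(k)}(\omega)\big)(x^k_a-x^k_b)^p=0.
\]
Both coefficients must vanish, so $y$ is trivial on the star by Lemma~\ref{lem:star}(i).

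In both cases, $y$ is trivial on the star and on $E(H^+)$. The two pairs $(\pi,\theta)$ agree, because both describe $y_a-y_b$ for distinct $a,b\in N$. Thus $y$ is trivial on $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:nec}. For sufficiency, the weighting $\sigma(x)$ is proper. So $(G,\sigma(x))$ is rigid by Lemma~\ref{lem:planerigid}, and all its companions are trivial by Theorem~\ref{thm:companion}. Lemma~\ref{lem:real} completes the proof.
\end{proof}

The plane is special because every circuit there has a vertex whose deletion leaves a rigid multigraph. For $d\ge3$ a circuit can have minimum degree at least $d+2$. The competing framework on $G-v$ may then move with the position of $v$, and Lemma~\ref{lem:star} no longer applies. We expect that the conjecture of Sugiyama and Tanigawa nevertheless extends to odd $p$.

\begin{conj}
Let $p\ge3$ be odd and let $d\ge3$. A generic framework $(G,x)$ with at least three vertices is globally rigid in $\ell_p^d$ if and only if $G$ is $2$-connected and redundantly $d$-tree-connected.
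\end{conj}

Theorem~\ref{thm:nec} proves the ``only if'' direction, and Corollary~\ref{cor:body} proves the conjecture for body-bar graphs.

\end{document}
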